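\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\title{Recovery of a H\"older Continuous Variable Order in One-Dimensional
Subdiffusion from One Flux Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a space-dependent fractional order $\alpha$ in one-dimensional subdiffusion from the boundary flux generated by one excitation. We prove that the flux determines the length of the interval and the order, in the class of piecewise H\"older continuous orders with exponent greater than $\frac12$ and $\sup\alpha<3\inf\alpha$. No monotonicity is required. If $\sup\alpha<\frac53\inf\alpha$, then any one of the three coefficients of the equation can be recovered as well. For monotone orders and for piecewise analytic orders, no restriction on the range is needed. The main argument continues the Laplace transformed problem in $\log p$ across the lines on which its solutions oscillate.
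\end{abstract}

\section{Introduction}

This paper concerns the determination of a variable fractional order from one boundary measurement. Let $L>0$, let $\alpha:(0,L)\to(0,1)$ be measurable, and let $U$ solve
\begin{equation}\label{eq:ibvp}
\left\{\begin{aligned}
\rho(x)\partial_t^{\alpha(x)}U-\partial_x(\sigma(x)\partial_xU)+q(x)U&=0&&\text{in }(0,\infty)\times(0,L),\\
U(0,\cdot)&=0&&\text{in }(0,L),
\end{aligned}\right.
\end{equation}
with one of the boundary conditions
\[
{\rm(i)}\quad U(t,0)=g(t),\quad U(t,L)=0;\qquad\qquad
{\rm(ii)}\quad U(t,0)=0,\quad U(t,L)=g(t).
\]
Here $\partial_t^{\alpha(x)}$ is the Caputo derivative
\[
\partial_t^{\alpha(x)}U(t,x)=\frac1{\Gamma(1-\alpha(x))}\int_0^t(t-\tau)^{-\alpha(x)}\partial_\tau U(\tau,x)\dd\tau .
\]
The equation models subdiffusion in a medium whose trapping properties depend on the position \cite{CGS,FF}. A piecewise constant order describes a composite of homogeneous layers. In a graded medium the order varies continuously, and it need not be monotone.

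The inverse problem is to find $\alpha$ from the flux $F(t)=(\sigma\partial_xU)(t,0)$. We show that, under the boundary condition (i), the flux determines a piecewise H\"older continuous order with exponent greater than $\frac12$, provided that $\sup\alpha<3\inf\alpha$ (Theorem \ref{thm:order}). In particular, the difference of two candidates may vanish to infinite order at a point and change sign infinitely often near it. Under a stronger restriction on the range, we identify exactly what the flux determines when the whole medium is unknown (Theorem \ref{thm:medium}). Both results follow from a local uniqueness statement, Theorem \ref{thm:local}. Its proof uses that the Laplace transformed equation is entire in $z=\log p$. We compare two media through entire functions of $z$, estimate these on horizontal lines beyond the physical strip $|\Im z|<\pi$, and recover the Abel integral of the difference of the media by a contour integral. The errors turn out to be smaller than the Abel integral itself, which must therefore vanish.

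We next describe earlier work. For a constant order, the recovery of the order together with coefficients reduces to inverse Sturm--Liouville theory \cite{CNYY,CJKSZZ}. That reduction is not available for a variable order. Kian, Soccorsi and Yamamoto \cite{KSY} recovered a variable order in dimension $d\ge2$ from infinitely many measurements, and Ikehata and Kian \cite{IK} obtained geometric information on it by the enclosure method. The closest result is that of Hong, Jin and Kian \cite{HJK1}. For problem \eqref{eq:ibvp} they proved uniqueness among monotone piecewise constant orders with $\max\alpha<2\min\alpha$, and in an unknown medium they recovered the set of values of a piecewise constant order. They later treated $d=2,3$ for ordered candidates \cite{HJK2}. In \cite{HJK3} they removed monotonicity for $d\geq2$, when the difference of the candidates is piecewise constant on balls or on certain unions of simplices, again with $\sup\alpha<2\inf\alpha$. To our knowledge, uniqueness from one measurement was not known even among smooth orders close to a constant.

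Several tools below are classical. Comparing two equations through entire functions and the Phragm\'en--Lindel\"of principle is the method of Borg--Marchenko theory; see Bennewitz's proof \cite{Ben} of Simon's local theorem \cite{Simon}. There the functions are entire in the spectral parameter and Liouville's theorem ends the proof. This last step fails here, and most of Section \ref{sec:local} serves to replace it. We also use the Liouville transformation and Young's estimate for Stieltjes integrals \cite{Young}. The use of the limit $p\to0$ comes from \cite{HJK1}.

Section \ref{sec:main} states the results, and Section \ref{sec:prelim} treats the direct problem. Theorem \ref{thm:local} is proved in Section \ref{sec:local}, and the remaining theorems in Section \ref{sec:unique}. A prime denotes a derivative in the space variable, and $[\,\cdot\,]_\beta$ is the H\"older seminorm in that variable. We write $\underline v$ and $\overline v$ for the essential infimum and supremum of a real function $v$. Functions that agree almost everywhere are identified.

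\section{Main results and discussions}\label{sec:main}

The following conditions are in force for every medium $(L,\rho,\sigma,q,\alpha)$.

\begin{assumption}\label{ass:main}
The functions $\rho,\sigma,q,\alpha\in L^\infty(0,L)$ satisfy $\underline\rho>0$, $\underline\sigma>0$, $q\ge0$ and $0<\underline\alpha\le\overline\alpha<1$. The excitation $g$ is a fixed nonzero polynomial with $g(0)=g'(0)=0$.
\end{assumption}

Two media \emph{have the same data} if their fluxes agree on a set of times with a positive accumulation point. We write $v\in\cH(0,L)$ if, for some $\beta\in(\frac12,1]$ and some finite partition of $(0,L)$ into intervals, $v$ extends to a $C^\beta$ function on the closure of each interval. This class contains all piecewise Lipschitz functions.

Let $h$ solve $(\sigma h')'=qh$ with $h(0)=1$ and $(\sigma h')(0)=0$. Then $h$ is Lipschitz and nondecreasing. The \emph{normal form} $(\ell,r,a)$ of the medium is defined by
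\begin{equation}\label{eq:normal}
Y(x)=\int_0^x\frac{\mathrm dy}{\sigma(y) h(y)^2},\qquad \ell=Y(L),\qquad r\circ Y=\rho\sigma h^4,\qquad a\circ Y=\alpha .
\end{equation}
For $z\in\mathbb C$, let $\psi(\cdot,z)$ solve
\begin{equation}\label{eq:psi}
\psi''=re^{za}\psi\quad\text{in }(0,\ell),\qquad \psi(\ell,z)=0,\quad\psi'(\ell,z)=-1.
\end{equation}
It is entire in $z$. Given two orders $a_1,a_2$, we call $\theta\in\mathbb R$ \emph{nonresonant} if $|\cos(\theta a_j/2)|$ is bounded away from zero on $(0,\ell)$ for $j=1,2$. The nonresonant numbers form an open symmetric set containing $0$.

The first theorem is the technical core of the paper.

\begin{theorem}[Local uniqueness]\label{thm:local}
For $j=1,2$, let $\log r_j,a_j\in\cH(0,\ell)$ with $\underline a_j>0$, and suppose that
\begin{equation}\label{eq:wronskian}
(\psi_1\psi_2'-\psi_1'\psi_2)(0,z)=0\quad\text{for all }z\in\mathbb C.
\end{equation}
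Put $a_0=a_1(0+)$. Suppose that there are nonresonant numbers $0=\theta_0<\theta_1<\dots<\theta_M$, with consecutive gaps less than $2\pi/a_0$, such that either
\[
{\rm(a)}\quad r_1=r_2\ \text{ and }\ \theta_M>\pi/a_0,\qquad\text{or}\qquad{\rm(b)}\quad\theta_M>3\pi/a_0 .
\]
Then $r_1=r_2$ and $a_1=a_2$ in a right neighborhood of $0$.
\end{theorem}

Its main consequence is the following.

\begin{theorem}[Uniqueness of the order]\label{thm:order}
Let $\rho,\sigma,q$ be given on $(0,\max(L_1,L_2))$, with $\rho\sigma$ of class $\cH$. For $j=1,2$, let $\alpha_j\in\cH(0,L_j)$ satisfy $\overline\alpha_j<3\underline\alpha_j$. If the two media have the same data for the boundary condition {\rm(i)}, then $L_1=L_2$ and $\alpha_1=\alpha_2$.
\end{theorem}

The simultaneous recovery of the order and other parameters is listed as an open question in \cite{HJK1}. The next theorem addresses it. As a consequence, $L$, $\alpha$ and any one of $\rho,\sigma,q$ are determined when the other two coefficients are known; see Corollary \ref{cor}.

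\begin{theorem}[Unknown medium]\label{thm:medium}
For $j=1,2$, let $(L_j,\rho_j,\sigma_j,q_j,\alpha_j)$ be media with $\rho_j\sigma_j,\alpha_j\in\cH(0,L_j)$. Suppose that $\overline\alpha_j<\frac53\underline\alpha_j$ for both $j$, or that both orders are piecewise constant. Then the media have the same data for the boundary condition {\rm(i)} if and only if their normal forms coincide.
\end{theorem}

For two classes of orders, simpler arguments need neither a restriction on the range nor any regularity of the coefficients. By piecewise analytic we mean real analytic on the closure of each interval of a finite partition.

\begin{theorem}[Arbitrary range]\label{thm:range}
Let $\rho,\sigma,q$ be given on $(0,\max(L_1,L_2))$. Then $L_1=L_2$ and $\alpha_1=\alpha_2$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] the orders are both nondecreasing or both nonincreasing, and the media have the same data for the boundary condition {\rm(i)} or for {\rm(ii)};
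\item[\rm(b)] the orders are piecewise analytic, and the media have the same data for {\rm(i)}.
\end{itemize}
\end{theorem}

Part (a) contains the identifiability theorem of \cite{HJK1}.

\begin{remark}
For the boundary condition (ii), monotonicity cannot simply be dropped. If $\rho=\sigma=1$ and $q=0$, then $\alpha(x)$ and $\alpha(L-x)$ give the same flux, by the reciprocity relation in \eqref{eq:green2} below.
\end{remark}

\section{Preliminaries: the direct problem and the normal form}\label{sec:prelim}

\subsection{Existence, uniqueness and analyticity}

We construct the solution by Laplace inversion, as in \cite{KSY,HJK1}. No condition on $\overline\alpha/\underline\alpha$ is needed for this; see also \cite{LSZ}. Let $X=\{v\in H^1(0,L):\sigma v'\in H^1(0,L)\}$. Let $u(p)$ solve
\begin{equation}\label{eq:elliptic}
-(\sigma u')'+(q+\rho p^\alpha)u=0\quad\text{in }(0,L),
\end{equation}
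with boundary values $(1,0)$ in case (i) and $(0,1)$ in case (ii). Let $u_0$ be the corresponding solution without the term $\rho p^\alpha$.

\begin{lemma}\label{lem:direct}
Problem \eqref{eq:ibvp} has a unique solution $U\in C^1([0,\infty);L^2(0,L))\cap C([0,\infty);X)$ of subexponential growth. The flux $F$ is analytic on $(0,\infty)$, and its Laplace transform is $\widehat g(p)\,(\sigma u(p)')(0)$ for $p>0$.
\end{lemma}

\begin{proof}
Let $|\arg p|<\pi$. After multiplication by $e^{-i\overline\alpha\arg p/2}$, the quadratic form of \eqref{eq:elliptic} on $H_0^1(0,L)$ has real part at least $\cos(\overline\alpha\pi/2)\int\sigma|v'|^2$. By the Lax--Milgram lemma and the equation, $u(p)$ exists, is unique and holomorphic in $p$, and satisfies
\begin{equation}\label{eq:resolvent}
\|u(p)-u_0\|_{H^1}\le C\max(|p|^{\underline\alpha},|p|^{\overline\alpha}),\qquad \|u(p)\|_X\le C(1+|p|)^{2\overline\alpha}.
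\end{equation}
Since $\widehat g(p)=O(|p|^{-3})$ at infinity, the integral $U(t)=\frac1{2\pi i}\int_{\Re p=c}e^{pt}\widehat g(p)u(p)\dd p$ converges absolutely in $X$, and its time derivative converges absolutely in $L^2$. It does not depend on $c>0$. Hence $U$ vanishes for $t\le0$, grows subexponentially, and has Laplace transform $\widehat gu$. Injectivity of the Laplace transform shows that $U$ solves \eqref{eq:ibvp} and is the only such solution. Deforming the line to a contour ending along $\arg p=\pm3\pi/4$ gives analyticity in $t>0$ with values in $X$.
\end{proof}

Thus two media have the same data if and only if the values $(\sigma u(p)')(0)$ agree for all $p>0$.

\subsection{Reduction to the normal form}

The map $Y$ in \eqref{eq:normal} is bi-Lipschitz. Hence $\rho\sigma,\alpha\in\cH(0,L)$ implies $\log r,a\in\cH(0,\ell)$. The identity $(\sigma u')'-qu=h^{-1}(\sigma h^2(u/h)')'$ shows that the substitution $u=h\cdot(v\circ Y)$ turns \eqref{eq:elliptic} into $v''=rp^av$. For $p>0$, let $v$ and $w$ be the solutions of this equation with boundary values $(1,0)$ and $(0,1)$, respectively. Then
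\begin{equation}\label{eq:data}
(\sigma u')(0)=v'(0)\ \text{ in case (i)},\qquad(\sigma u')(0)=w'(0)/h(L)\ \text{ in case (ii)}.
\end{equation}
For two normal forms with the same $\ell$, Green's formula gives
\begin{align}
\int_0^\ell(r_1p^{a_1}-r_2p^{a_2})v_1v_2\dd x&=v_2'(0)-v_1'(0),\label{eq:green1}\\
\int_0^\ell(r_1p^{a_1}-r_2p^{a_2})v_1w_2\dd x&=w_2'(0)-w_1'(0),\qquad w_j'(0)=-v_j'(\ell).\label{eq:green2}
\end{align}
By \eqref{eq:resolvent} and the equation, we have in $C^1[0,\ell]$
\begin{equation}\label{eq:low}
v=1-x/\ell+O(p^{\underline a}),\qquad w=x/\ell+O(p^{\underline a})\qquad\text{as }p\to0 .
\end{equation}

\begin{lemma}\label{lem:low}
In case {\rm(i)}, the data determine $\ell$ and $\underline a$. In case {\rm(ii)}, they determine $h(L)Y(L)$. If $\sigma$ and $q$ are known, they determine $L$ in both cases.
\end{lemma}

\begin{proof}
Formula \eqref{eq:green1} with $r_2=0$, together with \eqref{eq:low}, yields
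\[
-v'(0)=\frac1\ell+\int_0^\ell rp^a\Big(1-\frac x\ell\Big)^2\dd x+O(p^{2\underline a}).
\]
For each $b>\underline a$, the integral lies between $c_bp^b$ and $Cp^{\underline a}$ when $p\le1$. This determines $\ell$ and $\underline a$. In case (ii), $w'(0)/h(L)\to1/(h(L)Y(L))$. Finally, $Y$ and $hY$ are strictly increasing.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

The proof has five steps, one in each subsection.
\begin{itemize}
\item[1.] We describe the solutions for large $\Re z$ when $\Im z$ is nonresonant.
\item[2.] We measure the difference of the media by its Abel integral, and linearize in this weak norm.
\item[3.] We introduce two entire functions $B$ and $H$, which \eqref{eq:wronskian} controls on nonresonant lines.
\item[4.] Assuming that the media differ arbitrarily near $0$, we select a point $x_0$ up to which $B$ and $H$ are small on a long rectangle.
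\item[5.] We apply Cauchy's theorem on the rectangle and reach a contradiction.
\end{itemize}
Throughout, $z=s+i\theta$ and $Q_j=r_je^{za_j}$. We fix a H\"older exponent $\beta\in(\frac12,1]$ and a partition common to both media, and set
\[
\gamma=\frac{2\beta}{2\beta+1}\in\Big(\frac12,\beta\Big].
\]

\subsection{Solutions on nonresonant lines}

For nonresonant $\theta$, let $\kappa_j(x,z)$ be the square root of $Q_j$ with positive real part. Then $\Re\kappa_j\ge c|\kappa_j|$. This bound and the next lemma are uniform for $\theta$ in compact sets of nonresonant numbers.

\begin{lemma}\label{lem:wkb}
Let $\log r_j,a_j\in C^\beta[x_-,x_+]$, and put $\kappa=\kappa_j$ and $\lambda=\exp(\frac s2\min_{[x_-,x_+]}a_j)$. Fix $A>0$. For large $s$, every solution $v\not\equiv0$ of $v''=\kappa^2v$ with $|v'-\kappa v|\le A|v'+\kappa v|$ at $x_-$ satisfies
\[
v\ne0\quad\text{and}\quad\Big|\frac{v'}{\kappa v}-1\Big|\le Cs\lambda^{-\beta}
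\]
on the right half of $[x_-,x_+]$. If $v'=\kappa v$ at $x_-$, this holds on the whole interval.
\end{lemma}

\begin{proof}
Let $\varrho=s\lambda^{-\beta}$. Define $\kappa_*$ by interpolating a continuous logarithm of $\kappa$ linearly on $\lceil\lambda\rceil$ equal cells. Then $\kappa_*=\kappa$ at $x_-$, and
\[
|\kappa_*/\kappa-1|\le C\varrho,\qquad|\kappa_*'/\kappa_*|\le C\lambda\varrho\le C|\kappa|\varrho .
\]
The quotient $R=(v'-\kappa_*v)/(v'+\kappa_*v)$ satisfies
\[
R'=-2\kappa_*R+\frac{\kappa^2-\kappa_*^2}{2\kappa_*}(1-R)^2-\frac{\kappa_*'}{2\kappa_*}(1-R^2).
\]
Hence $|R|'\le-c|\kappa|(|R|-C\varrho)$ almost everywhere, as long as $|R|\le A+1$. For large $s$ it follows that $R$ stays finite and that $|R(x)|\le|R(x_-)|e^{-c\lambda(x-x_-)}+C\varrho$. Since $v'/v=\kappa_*(1+R)/(1-R)$, both assertions follow.
\end{proof}

Let $m_j=-\psi_j'/\psi_j$. We apply the lemma with reversed orientation to the intervals of the partition, from right to left. At the right endpoint $x_+$ of an interval, either $\psi_j=0$, or $m_j=\kappa_j(x_++0)(1+o(1))$ by the preceding step. In the latter case $m_j$ and $\kappa_j(x_+-0)$ lie in a fixed sector $|\arg\xi|\le\frac\pi2-c$. So in both cases the hypothesis holds with a fixed $A$. Therefore
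\begin{equation}\label{eq:m}
m_j=\kappa_j\big(1+O(s\lambda^{-\beta})\big)\quad\text{on the left half of each interval}.
\end{equation}
The same is true for any fixed refinement of the partition. By \eqref{eq:wronskian}, $m_1(0,z)=m_2(0,z)$. Taking $\theta=0$ and $s\to\infty$, we obtain
\begin{equation}\label{eq:boundary}
a_1(0)=a_2(0)=a_0,\qquad r_1(0)=r_2(0).
\end{equation}

We now fix the parameters. Choose a nonresonant $\theta_*\in(\theta_M,\theta_M+2\pi/a_0)$, and let
\[
\Theta=\{0,\pm\theta_1,\dots,\pm\theta_M,\pm\theta_*\},\qquad K=K(s)=e^{a_0s/2}.
\]
Let $\eta>0$ be small. Choose $\ell_0>0$ so that $[0,2\ell_0]$ lies in the first interval and $|a_j/a_0-1|\le\eta$ there, and add $2\ell_0$ to the partition. Then fix a large $s_1\ge1$. From now on $0\le x\le\ell_0$ and $s\ge s_1$. Constants $C,c>0$ may depend on the media and on these choices. They do not depend on $x$, $z$, or the parameters $s_0,s_2$ introduced below. We write
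\[
A_1\preceq A_2\quad\text{if}\quad A_1\le CK^{N\eta}A_2\quad\text{with an absolute constant }N.
\]
For example, $|z|\preceq1$ when $|\theta|\le\theta_*$. Only finitely many values of $N$ occur, and they do not depend on $\eta$. So the smallness conditions imposed on $\eta$ below can be met in advance.

Let $\phi_j$ solve $\phi_j''=Q_j\phi_j$ with $\phi_j(0)=1$ and $\phi_j'(0)=\kappa_j(0)$, and let $n_j=\phi_j'/\phi_j$. By \eqref{eq:boundary}, $\phi_1$ and $\phi_2$ have the same Cauchy data. For $\theta\in\Theta$, Lemma \ref{lem:wkb} and \eqref{eq:m} give, on $[0,\ell_0]$,
\begin{equation}\label{eq:basic}
\begin{gathered}
\Re\kappa_j,\ \Re n_j,\ \Re m_j\ge cK^{1-\eta},\qquad|\kappa_j|+[\kappa_j]_\beta\preceq K,\\
|n_j-\kappa_j|+|m_j-\kappa_j|\preceq K^{1-\beta},\qquad|n_j'|\preceq K^{2-\beta},\qquad[n_j]_\beta\preceq K .
\end{gathered}
\end{equation}
The bound on $n_j'$ follows from $n_j'=\kappa_j^2-n_j^2$. The last bound follows from that on $n_j'$ at distances at most $1/K$, and from that on $n_j-\kappa_j$ at larger distances. Moreover, $n_j=\kappa_j(1+o(1))$ is holomorphic in $z$ on a half-strip around $\theta=\theta_*$. Cauchy's estimate gives $\partial_zn_j=\frac12a_j\kappa_j+o(|\kappa_j|)$ on that line. Hence, if $s_1$ is large enough,
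\begin{equation}\label{eq:monotone}
\partial_s\Re n_j(x,s+i\theta_*)\ge cK^{1-\eta}.
\end{equation}

\subsection{Linearization in a weak norm}

Set $f_r=\log(r_1/r_2)$, $f_a=a_1-a_2$ and $f=f_r+zf_a$. Then $f_r(0)=f_a(0)=0$. With the Abel integral $Jv(x)=\pi^{-1/2}\int_0^x(x-y)^{-1/2}v(y)\dd y$, define
\[
\eps(x)=\max_{[0,x]}\big(|Jf_r|+|Jf_a|\big),\qquad\delta(x)=\max_{[0,x]}\big(|f_r|+|f_a|\big).
\]

\begin{lemma}\label{lem:young}
For $v\in\{f_r,f_a\}$, an interval $I\subset[0,x]$ and $\chi\in C^\beta(I)$, we have
\begin{equation}\label{eq:young}
\Big|\int_Iv\chi\dd y\Big|\le C\eps(x)|I|^{1/2}\big(\sup_I|\chi|+|I|^\beta[\chi]_\beta\big).
\end{equation}
Moreover, $\delta(x)\le C\eps(x)^\gamma$, and $\eps(x)-\eps(y)\le C\delta(x)(x-y)^{1/2}$ for $0\le y\le x$.
\end{lemma}

\begin{proof}
Direct integration gives $|Jv(y_1)-Jv(y_2)|\le C\sup_{[0,x]}|v|\,|y_1-y_2|^{1/2}$ on $[0,x]$ for any bounded $v$. This proves the last assertion. Since $J^2v=\int_0^\cdot v$, it also gives $|\int_Iv|\le C\eps(x)|I|^{1/2}$.

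The extension to \eqref{eq:young} is Young's argument \cite{Young}. Divide $I$ into $2^n$ equal cells, and let $\chi_n$ take on each cell the value of $\chi$ at its left endpoint. Then
\[
\Big|\int_Iv(\chi_{n+1}-\chi_n)\dd y\Big|\le C2^n[\chi]_\beta\,\eps(x)(2^{-n}|I|)^{\beta+1/2},
\]
which is summable because $\beta>\frac12$.

Finally, let $A=1+[v]_\beta$, $y\le x$ and $d=(|v(y)|/2A)^{1/\beta}$. Then $d\le y$, because $v(0)=0$. On $[y-d,y]$ the function $v$ has one sign and modulus at least $|v(y)|/2$. Thus $d|v(y)|\le C\eps(x)d^{1/2}$, that is, $|v(y)|\le C\eps(x)^\gamma$.
\end{proof}

We have $Q_1-Q_2=f\widetilde Q$, where $\widetilde Q=Q_2\int_0^1e^{\tau f}\dd\tau$. For $\theta\in\Theta$, the sign in $\kappa_j=\pm\sqrt{r_j}\,e^{za_j/2}$ does not depend on $j$ or on $x\in[0,\ell_0]$, by continuity and \eqref{eq:boundary}. We will use several times the inequality
\begin{equation}\label{eq:exp}
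|e^{\xi_1}-e^{\xi_2}|\le|\xi_1-\xi_2|\max(|e^{\xi_1}|,|e^{\xi_2}|).
\end{equation}
It gives, at the point $x$,
\begin{equation}\label{eq:Q}
|\widetilde Q|+[\widetilde Q]_\beta\preceq K^2,\qquad|\kappa_1-\kappa_2|\preceq K\delta(x),\qquad|\widetilde Q-\kappa_1^2|\preceq K^2\delta(x).
\end{equation}
Put $D=n_1-n_2$ and $\Delta(x,z)=\int_0^xD\dd y$, so that $\phi_1/\phi_2=e^\Delta$.

\begin{lemma}\label{lem:linear}
For $\theta\in\Theta$ and $\kappa=\kappa_1(x,z)$, we have
\begin{equation}\label{eq:linear}
\Big|D(x,z)-\kappa^2\int_0^xf(y)e^{-2\kappa(x-y)}\dd y\Big|\preceq K^{3/2}\big(K^{-\beta}+\delta(x)\big)\eps(x).
\end{equation}
Furthermore, with $\nu=1+N_0\eta$ for an absolute constant $N_0\ge1$,
\begin{equation}\label{eq:Delta}
|\Delta(x,z)|\le CK^\nu\eps(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma=n_1+n_2$. Then $D'+\Sigma D=f\widetilde Q$ and $D(0)=0$, so
\[
D(x)=\int_0^xf\widetilde QE\dd y,\qquad E(y)=\exp\Big(-\int_y^x\Sigma\Big).
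\]
Let $E_0(y)=e^{-2\kappa(x-y)}$ and $b=K^{-\beta}+\delta(x)$. For $n\ge0$, let $\|\chi\|_n=\sup|\chi|+K^{-\beta}[\chi]_\beta$, taken over the cell $[x-\frac{n+1}K,x-\frac nK]\cap[0,x]$. This norm is submultiplicative and is at most $\sup|\chi|+K^{-1}\sup|\chi'|$. Put $\pi_n=\exp(-cnK^{-\eta})$. By \eqref{eq:basic} and \eqref{eq:Q},
\[
\|E\|_n+\|E_0\|_n\preceq\pi_n,\qquad\|\widetilde Q-\kappa^2\|_n\preceq(1+n)K^2b,
\]
and $|\Sigma-2\kappa|\preceq(1+n)Kb$ on the first $n+1$ cells. By \eqref{eq:exp} and the identity $(E-E_0)'=(\Sigma-2\kappa)E+2\kappa(E-E_0)$, we get $\|E-E_0\|_n\preceq(1+n)^2\pi_nb$. Consequently
\[
\|\widetilde QE\|_n\preceq\pi_nK^2,\qquad\|\widetilde QE-\kappa^2E_0\|_n\preceq(1+n)^2\pi_nK^2b .
\]
Apply \eqref{eq:young} on each cell and use $\sum_n(1+n)^2\pi_n\preceq1$. This proves \eqref{eq:linear}, and also $|D(x)|\preceq K^{3/2}\eps(x)$.

Next, integrating $D=(f\widetilde Q-D')/\Sigma$ by parts gives
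\[
\Delta(x)=\int_0^xf\frac{\widetilde Q}\Sigma\dd y-\frac{D(x)}{\Sigma(x)}-\int_0^x\frac{D\Sigma'}{\Sigma^2}\dd y .
\]
The $C^\beta$ norm of $\widetilde Q/\Sigma$ is $\preceq K$. By \eqref{eq:young} and \eqref{eq:basic}, the three terms are $\preceq K\eps(x)$, $\preceq K^{1/2}\eps(x)$ and $\preceq K^{3/2-\beta}\eps(x)$, respectively. Since $\beta>\frac12$, this proves \eqref{eq:Delta}.
\end{proof}

\subsection{Two entire functions}

Fix $x$ and $\iota\in\{0,1\}$, and set
\begin{equation}\label{eq:k}
k=k(x,z)=(-1)^\iota\sqrt{r_1(x)}\,e^{za_1(x)/2}.
\end{equation}
This function is entire in $z$, and on each line $\theta\in\Theta$ it equals $\kappa_1(x,z)$ or $-\kappa_1(x,z)$. Let $e_j$ solve $e_j''=Q_je_j$, with the same Cauchy data at $x$ for $j=1,2$. Then
\begin{equation}\label{eq:def}
(e_1e_2'-e_1'e_2)(0)=\int_0^xf\widetilde Qe_1e_2\dd y .
\end{equation}
We denote this quantity by $B(x,z)$ for the Cauchy data $(0,1)$, and by $H(x,z)$ for the Cauchy data $(1,-k)$. Both functions are entire in $z$, and $B$ is real for real $z$. Gronwall's inequality gives
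\begin{equation}\label{eq:growth}
|B|+|H|\le C\exp(CK^{1+\eta})\qquad\text{for }s\ge s_1 .
\end{equation}
For $z$ in a compact set $Z$, the function $\widetilde Qe_1e_2$ is bounded in $C^\beta[0,x]$. So \eqref{eq:young} gives
\begin{equation}\label{eq:compact}
|B|+|H|\le C_Zx^{1/2}\eps(x)\qquad\text{for }z\in Z.
\end{equation}

\begin{lemma}\label{lem:repr}
Let $\theta\in\Theta$ and $T_j=\phi_j^{-2}(n_j+m_j)^{-1}$. With functions evaluated at $x$ unless indicated otherwise, we have
\begin{align}
B&=\phi_1\phi_2\int_0^x(\phi_2^{-2}-\phi_1^{-2})\dd y
=\phi_1\phi_2\Big[\int_x^{\ell_0}(\phi_1^{-2}-\phi_2^{-2})\dd y+(T_1-T_2)(\ell_0)\Big],\label{eq:B}\\
H&=e^\Delta(n_1+k)-e^{-\Delta}(n_2+k)+(n_1+k)(n_2+k)B,\label{eq:H}
\end{align}
and
\begin{equation}\label{eq:lines}
|B|\preceq K^{-1}e^{|\Delta|},\qquad|H|\preceq K\big(K^{-\beta}+\delta(x)\big)e^{|\Delta|}.
\end{equation}
\end{lemma}

\begin{proof}
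Let $I_j(y)=\int_0^y\phi_j^{-2}$. The solution with Cauchy data $(c_0,c_1)$ at $x$ is $e_j=\phi_j(\mu_j+\lambda_jI_j)$, where
\[
\lambda_j=\phi_j(x)\big(c_1-c_0n_j(x)\big),\qquad\mu_j=c_0/\phi_j(x)-\lambda_jI_j(x).
\]
The left side of \eqref{eq:def} equals $\mu_1\lambda_2-\mu_2\lambda_1$. This gives the first formula in \eqref{eq:B}, and \eqref{eq:H}.

The Riccati equations $n_j'=Q_j-n_j^2$ and $m_j'=m_j^2-Q_j$ imply $T_j'=-\phi_j^{-2}$. The hypothesis \eqref{eq:wronskian} gives $T_1(0)=T_2(0)$. Hence $I_2-I_1=T_1-T_2$, which proves the second formula in \eqref{eq:B}. It also yields
\[
B=\frac{e^{-\Delta}}{n_1+m_1}-\frac{e^\Delta}{n_2+m_2},\qquad
H=e^\Delta\frac{(n_1+k)(m_2-k)}{n_2+m_2}-e^{-\Delta}\frac{(n_2+k)(m_1-k)}{n_1+m_1}.
\]
Since $k=\pm\kappa_1$, one factor in each numerator of $H$ is $\preceq K(K^{-\beta}+\delta(x))$, by \eqref{eq:basic} and \eqref{eq:Q}. This proves \eqref{eq:lines}.
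\end{proof}

\subsection{Estimates on a long rectangle}

Suppose that the conclusion of Theorem \ref{thm:local} is false. By Lemma \ref{lem:young}, we then have $\eps(x)>0$ for all $x>0$. For a large parameter $s_0$, put $z_0=s_0+i\theta_*$ and $K_0=K(s_0)$. Let $x_0>0$ maximize
\[
\eps(y)W(y)\quad\text{over }[0,\ell_0],\qquad\text{where }W(y)=\max_{j=1,2}|\phi_j(y,z_0)|^{-2}.
\]
Define
\[
\eps_0=\eps(x_0),\qquad\Lambda=\eps_0^{-1/\nu},\qquad
\mathcal R=\{s+i\theta:\ s\ge s_1,\ K(s)\le\Lambda,\ |\theta|\le\theta_*\}.
\]

\begin{lemma}\label{lem:point}
As $s_0\to\infty$, we have $x_0\to0$, and $\Lambda\ge K_0$ for large $s_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $W(y+d)\le W(y)\exp(-cK_0^{1-\eta}d)$ for $d\ge0$. For fixed $y>0$ and large $s_0$, the product $\eps W$ is therefore smaller on $[2y,\ell_0]$ than at $y$. Thus $x_0\to0$.

Choose $d$ with $\exp(-cK_0^{1-\eta}d)=\frac12$, and let $y=\max(x_0-d,0)$. By maximality, or because $\eps(0)=0$, we have $\eps(y)\le\eps_0/2$. Lemma \ref{lem:young} then gives $\eps_0\le C\eps_0^\gamma d^{1/2}$. Hence $\eps_0\le CK_0^{-(1-\eta)(\beta+1/2)}$. It suffices to take $\eta$ so small that $(1-\eta)(\beta+\frac12)>\nu$.
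\end{proof}

From now on $s_0$ is large and $0\le x\le x_0$. By \eqref{eq:Delta} and Lemma \ref{lem:young},
\begin{equation}\label{eq:small}
|\Delta(x,z)|\le C(K/\Lambda)^\nu\quad\text{for }\theta\in\Theta,\qquad\delta(x)\le C\Lambda^{-\gamma}.
\end{equation}

\begin{lemma}\label{lem:PL}
On $\mathcal R$ we have $|B|\preceq K^{-1}$ and $|H|\preceq K^{1-\gamma}$.
\end{lemma}

\begin{proof}
Let $(G,\mu)$ be $(B,-1+N\eta)$ or $(H,1-\gamma+N\eta)$. By \eqref{eq:lines} and \eqref{eq:small},
\[
|G|\le CK^\mu\exp\big(C(K/\Lambda)^\nu\big)\qquad\text{for }\theta\in\Theta,\ s\ge s_1 .
\]
By \eqref{eq:compact}, $G$ is bounded on the segment $s=s_1$, $|\theta|\le\theta_*$. Consider the half-strip between two consecutive elements of $\Theta$, and let $\theta_c$ be their midpoint. The variable $\xi=e^{a_0(z-i\theta_c)/2}$ satisfies $|\xi|=K$ and maps the half-strip onto a truncated sector $|\arg\xi|\le\vartheta$. Here $\vartheta<\frac\pi2$, since the gaps are less than $2\pi/a_0$. Take $\eta$ so small that $\nu\vartheta<\frac\pi2$ for each gap. For large $C'$, the function
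\[
G\,\xi^{-\mu}\exp\big(-C'(\xi/\Lambda)^\nu\big)
\]
is bounded on the boundary, uniformly in $x$ and $\Lambda$. By \eqref{eq:growth}, its order of growth in the sector is at most $1+\eta<\pi/(2\vartheta)$. The Phragm\'en--Lindel\"of principle gives the same bound inside. Restricting to $K\le\Lambda$ proves the lemma.
\end{proof}

The choice of $x_0$ gives a bound for $B$ that is linear in $\eps_0$.

\begin{lemma}\label{lem:B}
For $z\in\mathcal R$ with $|\theta|\le\theta_M$, we have $|B(x,z)|\preceq\eps_0$.
\end{lemma}

\begin{proof}
First let $z=s+i\theta_*\in\mathcal R$ with $s\ne s_0$, and put $P_j(y,z)=|\phi_j(x,z)/\phi_j(y,z)|^2$. The functions $|\phi_j|$ are increasing in the space variable, and $|\Delta(x_0,z_0)|\le C$ by Lemma \ref{lem:point} and \eqref{eq:small}. Hence, for all $y\in[0,\ell_0]$,
\[
\eps(y)P_j(y,z_0)\le\eps(y)W(y)|\phi_j(x_0,z_0)|^2\le\eps_0W(x_0)|\phi_j(x_0,z_0)|^2\le C\eps_0 .
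\]
Let $d=\min(1,|s-s_0|)$. Since $P_j=\exp(2\int_y^x\Re n_j)$, inequality \eqref{eq:monotone} now gives
\begin{equation}\label{eq:weight}
\eps(y)P_j(y,z)\le C\eps_0\exp\big(-cK^{1-\eta}d\,|x-y|\big)\qquad\text{if }(s-s_0)(y-x)\ge0 .
\end{equation}
By \eqref{eq:exp}, \eqref{eq:Delta} and the bound $|\Delta(x,z)|\le C$,
\[
|(\phi_1\phi_2)(x)|\,|(\phi_1^{-2}-\phi_2^{-2})(y)|\le CK^\nu\eps(y)\max_jP_j(y,z).
\]
We use the first formula in \eqref{eq:B} if $s<s_0$, and the second if $s>s_0$. In both cases \eqref{eq:weight} applies on the interval of integration. In the second case the boundary term is at most $C\max_jP_j(\ell_0,z)\le C\eps_0/\eps(\ell_0)$. Therefore
\[
|B(x,z)|\preceq\eps_0/\min(1,|s-s_0|).
\]
By conjugation the same bound holds for $\theta=-\theta_*$. On the left side of $\mathcal R$ we have $|B|\le C\eps_0$ by \eqref{eq:compact}. On the right side we have $|B|\preceq\Lambda^{-1}\preceq\eps_0$ by Lemma \ref{lem:PL}. Thus, for a suitable absolute $N$,
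\[
\big|(z-z_0)(z-\bar z_0)B(x,z)\,e^{-N\eta a_0z/2}\big|\le Cs_0^2\eps_0
\]
on $\partial\mathcal R$, and hence on $\mathcal R$ by the maximum principle. If $|\theta|\le\theta_M$, then $|z-z_0|$ and $|z-\bar z_0|$ are at least $c(1+|s-s_0|)\ge cs_0/s$. Since $s^2\preceq1$, the lemma follows.
\end{proof}

\subsection{The contour integral}

In case (a) of the theorem we use $\iota=0$. In case (b) we use both $\iota=0$ and $\iota=1$. By the hypotheses on $\theta_0,\dots,\theta_M$, there are $\theta_\pm\in\Theta$ with
\[
|\theta_\pm|\le\theta_M\qquad\text{and}\qquad\big|\tfrac12a_0\theta_\pm-(\iota\pm1)\pi\big|<\tfrac\pi2 .
\]
By continuity and nonresonance, the second inequality also holds with $a_1(x)$ in place of $a_0$. So $k=-\kappa_1(x,z)$ on both lines $\theta=\theta_\pm$. Write
\[
\cL v=\int_0^xv(y)e^{2k(x-y)}\dd y .
\]
On the parts of these lines in $\mathcal R$, the bounds \eqref{eq:basic}, \eqref{eq:Q}, \eqref{eq:Delta} and \eqref{eq:small} give $|n_j+k|\preceq K^{1-\gamma}$ and $|e^{\pm\Delta}-1|\preceq K\eps_0$. By \eqref{eq:H} and Lemma \ref{lem:B}, we get $|H-D|\preceq K^{2-\gamma}\eps_0$. Together with \eqref{eq:linear}, this yields
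\begin{equation}\label{eq:main}
|k^{-2}H-\cL f|\preceq K^{-\gamma}\eps_0\qquad\text{for }z\in\mathcal R,\ \theta=\theta_\pm .
\end{equation}

Put $\omega=2\pi/a_1(x)$ and $\zeta=z-i\iota\omega$. Then $k=\sqrt{r_1(x)}\,e^{\zeta a_1(x)/2}$ for both values of $\iota$, and we define powers of $k$ by this formula. Fix $s_2\ge s_1$. Let $\Gamma$ be the boundary of the half-strip $\{s\ge s_2,\ \theta_-\le\theta\le\theta_+\}$, coming in along the lower line and leaving along the upper one. In the variable $k$ it is a Hankel contour, whose rays have arguments in $\pm(\frac\pi2,\frac{3\pi}2)$. For $v\in\{f_r,f_a\}$ and $l\in\mathbb Z$, define
\[
J_lv(x)=\frac1{\sqrt2\,\pi i}\int_\Gamma\zeta^l\,(\cL v)\,k^{-1/2}\dd k .
\]
We have $\cL v=O(1/|k|)$ when $\arg k$ stays in a compact subset of $\pm(\frac\pi2,\frac{3\pi}2)$. So the integral converges, and by Cauchy's theorem in the variable $\zeta$ it depends neither on $s_2$ nor on $\iota$. Hankel's formula $\frac1{2\pi i}\int_\Gamma e^{2k\tau}k^{-1/2}\dd k=(2\pi\tau)^{-1/2}$, $\tau>0$, and Fubini's theorem show that $J_0=J$.

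Let $l\in\{-1,0,1\}$, and let $s_0$ be so large that $\Lambda>K(s_2)$. The integral of $\zeta^lk^{-2}H\,k^{-1/2}\dd k$ over the boundary of the rectangle $\{s\ge s_2,\ K\le\Lambda,\ \theta_-\le\theta\le\theta_+\}$ vanishes. We subtract it from $\int_\Gamma\zeta^l(\cL f)k^{-1/2}\dd k$, and note that $|\zeta^lk^{-1/2}\dd k|\preceq K^{1/2}|\mathrm dz|$. Four contributions remain.
\begin{itemize}
\item On the horizontal sides we use \eqref{eq:main}.
\item On the left side, $H$ and $\cL f$ are at most $C_{s_2}x_0^{1/2}\eps_0$, by \eqref{eq:compact} and \eqref{eq:young}.
\item On the right side, $|k^{-2}H|\preceq\Lambda^{-1-\gamma}$ by Lemma \ref{lem:PL}.
\item On the part of $\Gamma$ where $K>\Lambda$, we have $|\cL f|\preceq\Lambda^{-\gamma}K^{-1}$ by \eqref{eq:small}.
\end{itemize}
Since $f=f_r+(\zeta+i\iota\omega)f_a$, we obtain
\[
\big|J_lf_r+J_{l+1}f_a+i\iota\omega J_lf_a\big|(x)
\le C\eps_0\int_{s_2}^\infty K^{\frac12-\gamma+N\eta}\dd s+C_{s_2}x_0^{1/2}\eps_0+C\Lambda^{-\frac12-\gamma+N\eta}.
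\]
As $\gamma>\frac12$, we can take $\eta$ so small that $\frac12+\gamma-N\eta>\nu$. Then the integral converges, and the last term is $o(\eps_0)$ because $\eps_0=\Lambda^{-\nu}$ and $\Lambda\to\infty$. Divide by $\eps_0$, let $s_0\to\infty$, and then let $s_2\to\infty$. We conclude that
\begin{equation}\label{eq:final}
J_lf_r+J_{l+1}f_a+i\iota\omega J_lf_a=o(\eps_0)\qquad\text{as }s_0\to\infty,\text{ uniformly on }[0,x_0].
\end{equation}

In case (a) we have $f_r=0$, and \eqref{eq:final} with $\iota=0$ and $l=-1$ gives $Jf_a=o(\eps_0)$. In case (b) we subtract the relations for $\iota=0$ and $\iota=1$. For $l=0$ and $l=1$, this gives $Jf_a=o(\eps_0)$ and $J_1f_a=o(\eps_0)$. The relation with $\iota=l=0$ then gives $Jf_r=o(\eps_0)$. In both cases
\[
0<\eps_0=\max_{[0,x_0]}\big(|Jf_r|+|Jf_a|\big)=o(\eps_0).
\]
This contradiction proves Theorem \ref{thm:local}. \qed

\section{Uniqueness of the variable order}\label{sec:unique}

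\subsection{Proofs of Theorems \ref{thm:order} and \ref{thm:medium}}

Equal normal forms give equal data, by \eqref{eq:data}. Conversely, suppose that the data agree. By Lemma \ref{lem:low}, we have $\ell_1=\ell_2=:\ell$ and $\underline a_1=\underline a_2=:a_-$. In Theorem \ref{thm:order}, the functions $h$ and $Y$ are common to both media, so $L_1=L_2$ and $r_1=r_2$ as well.

For real $z=\log p$ we have $v_j=\psi_j/\psi_j(0,z)$. Hence \eqref{eq:wronskian} holds for real $z$, and by analytic continuation for all $z$. Let $x_*\in[0,\ell]$ be the largest number such that $(r_1,a_1)=(r_2,a_2)$ on $(0,x_*)$, and suppose that $x_*<\ell$. The Wronskian of $\psi_1$ and $\psi_2$ is constant on $[0,x_*]$, so it vanishes at $x_*$. Theorem \ref{thm:local}, applied on $(x_*,\ell)$, then contradicts the maximality of $x_*$, provided that suitable numbers $\theta_0,\dots,\theta_M$ exist. We now construct them.

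If both orders are piecewise constant, the resonant numbers form a discrete set, and condition (b) can be met. Otherwise let $a_+=\max(\overline a_1,\overline a_2)$. Put $n_*=1$ for Theorem \ref{thm:order} and $n_*=2$ for Theorem \ref{thm:medium}. The hypotheses give
\begin{equation}\label{eq:ratio}
(2n-1)a_+<(2n+1)a_-\qquad\text{for }1\le n\le n_* .
\end{equation}
The intervals
\[
\mathcal I_0=\Big[0,\frac\pi{a_+}\Big),\qquad
\mathcal I_n=\Big(\frac{(2n-1)\pi}{a_-},\frac{(2n+1)\pi}{a_+}\Big),\quad1\le n\le n_*,
\]
are nonempty by \eqref{eq:ratio}, and they consist of nonresonant numbers. By \eqref{eq:ratio} again, the gap between $\mathcal I_{n-1}$ and $\mathcal I_n$ has length
\[
(2n-1)\pi\Big(\frac1{a_-}-\frac1{a_+}\Big)<\frac{2\pi}{a_+}\le\frac{2\pi}{a_0}.
\]
So we can choose $\theta_0,\dots,\theta_M$ in these intervals, with gaps less than $2\pi/a_0$ and $\theta_M\in\mathcal I_{n_*}$. Then $\theta_M>(2n_*-1)\pi/a_0$. This is condition (a) for Theorem \ref{thm:order} and condition (b) for Theorem \ref{thm:medium}.

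Thus $x_*=\ell$, and the normal forms coincide. In Theorem \ref{thm:order} this gives $\alpha_1=a_1\circ Y=a_2\circ Y=\alpha_2$. \qed

\subsection{Proof of Theorem \ref{thm:range}}

By Lemma \ref{lem:low}, $L_1=L_2$. So the media have the same $Y$, $\ell$ and $r$. Suppose that $E=\{a_1\ne a_2\}$ has positive measure.

\medskip\noindent\textbf{Case (a).}
Let $a_*$ be the essential infimum of $\min(a_1,a_2)$ over $E$, and let $b=a_*+\min(\underline a_1,\underline a_2)$. Define a measure $\mu$ by $\mathrm d\mu=r(1-x/\ell)^2\dd x$ for the boundary condition (i), and by $\mathrm d\mu=r(1-x/\ell)(x/\ell)\dd x$ for (ii). We have $|p^{a_1}-p^{a_2}|\le p^{a_*}$ for $p\le1$. Hence \eqref{eq:low}, with \eqref{eq:green1} or \eqref{eq:green2}, gives
\[
\int_0^\ell(p^{a_1}-p^{a_2})\dd\mu=O(p^b)\qquad\text{as }p\to0 .
\]
Put $p=e^{-\tau}$ and $\mathcal N(\lambda)=\mu\{a_1\le\lambda\}-\mu\{a_2\le\lambda\}$. The left side equals $\tau\int_0^\infty\mathcal N(\lambda)e^{-\tau\lambda}\dd\lambda$. Therefore the entire function
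\[
G(\tau)=\int_0^b\mathcal N(\lambda)e^{\tau(b-\lambda)}\dd\lambda
\]
is bounded on the positive real axis. It has exponential type and is bounded for $\Re\tau\le0$. By the Phragm\'en--Lindel\"of principle in the two remaining quadrants, $G$ is bounded, and hence constant. It tends to zero as $\tau\to-\infty$, so $\mathcal N=0$ almost everywhere in $(0,b)$.

The orders are monotone in the same direction, so the sets $\{a_1\le\lambda\}$ and $\{a_2\le\lambda\}$ are nested. They therefore agree up to a null set for a countable dense set of $\lambda\in(0,b)$. Thus $a_1=a_2$ almost everywhere on $\{\min(a_1,a_2)<b\}$. Since $b>a_*$, this contradicts the definition of $a_*$.

\medskip\noindent\textbf{Case (b).}
Let $x_*$ be the essential infimum of $E$. By piecewise analyticity of $\alpha_1-\alpha_2$, we may assume, after exchanging the media, that $a_1>a_2$ on some interval $(x_*,x_*+2d)$ with $x_*+2d<\ell$. For $p\ge2$, each $v_j$ is nonnegative and decreasing, and satisfies $v_j''\ge\lambda^2v_j$ with $\lambda=cp^{\min(\underline a_1,\underline a_2)/2}$. Hence $v_j(x_*+d)\ge\cosh(\lambda d)\,v_j(x_*+2d)$. Splitting the integral in \eqref{eq:green1} at $x_*+d$ and $x_*+2d$, we obtain
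\[
0\ge c\,(v_1v_2)(x_*+d)-Cp\,(v_1v_2)(x_*+2d)\ge(v_1v_2)(x_*+d)\Big(c-\frac{Cp}{\cosh^2(\lambda d)}\Big).
\]
The right side is positive for large $p$, which is a contradiction. \qed

\subsection{Recovery of a coefficient}

\begin{corollary}\label{cor}
Let two media satisfy the hypotheses of Theorem \ref{thm:medium} and have the same data for {\rm(i)}. If two of the three coefficients $\rho,\sigma,q$ agree on $(0,\min(L_1,L_2))$, then $L_1=L_2$, $\alpha_1=\alpha_2$, and the third coefficient agrees too.
\end{corollary}

\begin{proof}
The media have the same normal form $(\ell,r,a)$. It suffices to show that $h_1=h_2$ and $Y_1=Y_2$ on $[0,\min(L_1,L_2)]$. Indeed, $L$, $\sigma$, $\rho$ and $\alpha$ are then determined by \eqref{eq:normal}, and $q=(\sigma h')'/h$.

If $\sigma$ and $q$ agree, this is immediate. If $\rho$ and $\sigma$ agree, the identity $\int_0^{Y_j(x)}\sqrt r=\int_0^x\sqrt{\rho/\sigma}$ determines $Y_j$, and then $h_j=(\sigma Y_j')^{-1/2}$. If $\rho$ and $q$ agree, we use
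\[
\int_0^{Y_j(x)}r\dd y=\int_0^x\rho h_j^2\dd y,\qquad
\frac1{h_j(x)}=1-\int_0^x\big(Y_j(x)-Y_j(y)\big)q(y)h_j(y)\dd y .
\]
The second identity follows from $(1/h_j)'=-Y_j'\int_0^xqh_j$. The first gives $|Y_1-Y_2|(x)\le C\int_0^x|h_1-h_2|$, and the second then gives the same bound for $|h_1-h_2|(x)$. Gronwall's inequality completes the proof.
\end{proof}

\section{Conclusion}

One flux measurement determines a piecewise H\"older continuous order with exponent greater than $\frac12$ and $\overline\alpha<3\underline\alpha$, without monotonicity. For $\overline\alpha<\frac53\underline\alpha$ it determines the whole medium up to the Liouville transformation.

The natural complete statement is uniqueness among all measurable orders satisfying Assumption \ref{ass:main}. We have neither proved nor disproved it, and we do not claim that the constants $\frac12$, $3$ and $\frac53$ are sharp for the inverse problem. They mark where the present argument stops. The exponent $\frac12$ is needed in Young's estimate and to absorb the errors in the contour integral. For a continuous order with $\overline\alpha\ge3\underline\alpha$, every $\theta\ge\pi/\overline\alpha$ is resonant, so the lines required by Theorem \ref{thm:local} do not exist. Stability of the recovery is also not addressed here.

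\begin{thebibliography}{99}

\bibitem{Ben} C. Bennewitz, \emph{A proof of the local Borg--Marchenko theorem}, Comm. Math. Phys., 218 (2001), pp. 131--132.

\bibitem{CJKSZZ} S. Cen, B. Jin, Y. Kian, \'E. Soccorsi, R. Zarouf, and Z. Zhou, \emph{Inverse coefficient problem for one-dimensional subdiffusion with data on disjoint sets in time}, preprint, 2024.

\bibitem{CGS} A. V. Chechkin, R. Gorenflo, and I. M. Sokolov, \emph{Fractional diffusion in inhomogeneous media}, J. Phys. A, 38 (2005), pp. L679--L684.

\bibitem{CNYY} J. Cheng, J. Nakagawa, M. Yamamoto, and T. Yamazaki, \emph{Uniqueness in an inverse problem for a one-dimensional fractional diffusion equation}, Inverse Problems, 25 (2009), 115002.

\bibitem{FF} S. Fedotov and S. Falconer, \emph{Subdiffusive master equation with space-dependent anomalous exponent and structural instability}, Phys. Rev. E, 85 (2012), 031132.

\bibitem{HJK1} J. Hong, B. Jin, and Y. Kian, \emph{Identification of a spatially-dependent variable order in one-dimensional subdiffusion}, SIAM J. Math. Anal., 2025.

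\bibitem{HJK2} J. Hong, B. Jin, and Y. Kian, \emph{Unique and stable recovery of space-variable order in multidimensional subdiffusion}, SIAM J. Math. Anal., 2026.

\bibitem{HJK3} J. Hong, B. Jin, and Y. Kian, \emph{Unique determination of variable order in subdiffusion from a single measurement}, arXiv:2602.23037, 2026.

\bibitem{IK} M. Ikehata and Y. Kian, \emph{The enclosure method for the detection of variable order in fractional diffusion equations}, Inverse Probl. Imaging, 17 (2023).

\bibitem{KSY} Y. Kian, \'E. Soccorsi, and M. Yamamoto, \emph{On time-fractional diffusion equations with space-dependent variable order}, Ann. Henri Poincar\'e, 19 (2018), pp. 3855--3881.

\bibitem{LSZ} Z. Li, C. Sun, and X. Zheng, \emph{Analysis and approximation for inverse potential problem of space-dependent variable-exponent sub-diffusion in heterogeneous medium}, arXiv:2610.24531, 2026.

\bibitem{Simon} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. (2), 150 (1999), pp. 1029--1057.

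\bibitem{Young} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math., 67 (1936), pp. 251--282.

\end{thebibliography}
\end{document}
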